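\documentclass[twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ic}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{bgs}{Theorem (Buslaev, Gonchar, and Suetin)}

\begin{document}

\title[Rows of the Pad\'e table]{Rows of the Pad\'e table have no universal disk of subsequential convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(f\) be holomorphic in the unit disk. Buslaev, Gonchar, and Suetin \cite{BGS} proved that a subsequence of the \(m\)-th row of the Pad\'e table of \(f\) converges uniformly in a disk whose radius depends only on \(m\). We show that this radius cannot be chosen independently of \(m\). For each \(\delta>0\) we construct a rational function with poles on the unit circle and a row in which every approximant of large order has a pole in \(|z|<\delta\). The construction also yields a function with two branch points, holomorphic in the unit disk, whose diagonal approximants have the same property.
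\end{abstract}

\maketitle

\section{Introduction}

Let \(f\) be a function holomorphic at the origin and \(L,m\geq0\) be integers. There always exist polynomials \(P\) and \(Q\not\equiv0\) such that \(\deg P\leq L\), \(\deg Q\leq m\), and
\begin{equation}
\label{pade}
(Qf-P)(z)=\mathcal O\big(z^{L+m+1}\big)\quad\text{as}\quad z\to0.
\end{equation}
All such pairs have the same ratio \([L/m]_f:=P/Q\). The sequence \(\{[L/m]_f\}_{L\geq0}\) is the \emph{\(m\)-th row of the Pad\'e table} of \(f\). Write \(R_m(f)\) for the radius of the largest open disk centered at the origin into which \(f\) continues meromorphically with at most \(m\) poles.

If this disk contains exactly \(m\) poles, the whole row converges to \(f\) in it, locally uniformly away from the poles. This is the theorem of de Montessus de Ballore \cite{dM}. If there are fewer poles, the approximants can have spurious poles unrelated to \(f\), and the full row need not converge. Beardon \cite{Be} showed that for \(m=1\) convergence is restored by passing to a subsequence, and Baker and Graves-Morris \cite{BGM} conjectured the same for every \(m\). The following result was obtained in \cite{BGS}.

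\begin{bgs}
Let \(m\geq1\).
\begin{itemize}
\item[(i)] If \(R_m(f)=\infty\), then a subsequence of the \(m\)-th row converges to \(f\) locally uniformly in \(\C\) away from the poles of \(f\).
\item[(ii)] There exists \(\sigma\in(0,1]\), depending only on \(m\), such that whenever \(R_m(f)<\infty\), a subsequence of the \(m\)-th row converges to \(f\) locally uniformly in \(|z|<\sigma R_m(f)\) away from the poles of \(f\).
\item[(iii)] For \(m=2\) one cannot take \(\sigma=1\), as the function \((1+\sqrt[3]2\,z)/(1-z^3)\) shows.
\end{itemize}
\end{bgs}

Denote by \(\sigma_m\) the supremum of the numbers \(\sigma\) admissible in (ii). The example in (iii) gives \(\sigma_2\leq2^{-1/3}\). The theorem leaves open whether the conjecture of Baker and Graves-Morris is true up to an absolute factor in the radius, that is, whether
\begin{equation}
\label{question}
\inf_m\sigma_m>0.
\end{equation}
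Lubinsky and Saff \cite{LS} found further counterexamples to the original conjecture among partial theta functions, and Adukov \cite{Ad} described the limit points of the poles in the last intermediate row of a meromorphic function. We refer to \cite{Su,Lu14} for surveys. To our knowledge, no published family of examples brings the spurious poles of a whole row arbitrarily close to the origin.

There is a parallel question for the diagonal. Baker, Gammel, and Wills \cite{BGW} conjectured that a subsequence of \(\{[n/n]_f\}\) converges locally uniformly, away from the poles, to any \(f\) meromorphic in the unit disk. Lubinsky \cite{Lu03} disproved this with a Rogers--Ramanujan continued fraction. The obstruction there lies in \(|z|<0.46\), and for that family it cannot lie in \(|z|<1/4\). Buslaev \cite{Bu} used a periodic continued fraction to produce a counterexample that is algebraic and holomorphic in the unit disk.

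In this work we prove that \eqref{question} is false. We also show that the disk in the diagonal problem cannot be replaced by any fixed smaller disk, even for algebraic functions with two branch points.

\section{Main Results}

\subsection{Poles of the Approximants}

\begin{theorem}
\label{thm:rows}
Let \(\delta\in(0,1/2)\). There exist \(N\geq2\) and a polynomial \(p\), \(\deg p<2N\), such that \(f(z)=p(z)/(1-z^{2N})\) has \(2N\) poles and \([L/N-1]_f\) has a pole in \(|z|<\delta\) for every \(L\geq N-1\).

Moreover, for each \(m\geq N-1\) there is a rational function \(f_m\), holomorphic in \(|z|<1/2\), such that \(R_m(f_m)=1\) and \([L/m]_{f_m}\) has a pole in \(|z|<\delta\) for all large \(L\). Consequently,
\[
\lim_{m\to\infty}\sigma_m=0.
\]
\end{theorem}

The last claim follows from the preceding one, since no subsequence of the \(m\)-th row of \(f_m\) converges uniformly on \(|z|\leq\delta\). The functions \(f_m(z/2)\) show that it does not help to restrict the problem to functions holomorphic in the unit disk.

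\begin{theorem}
\label{thm:diag}
For each \(\delta>0\) there exist rational functions \(r_1,r_2\) such that \(f(z)=r_1(z)+r_2(z)\sqrt{1-z^2}\) is holomorphic in the unit disk and \([n/n]_f\) has a pole in \(|z|<\delta\) for all large \(n\).
\end{theorem}

The proofs use compactness and do not determine the rate at which \(\sigma_m\) tends to zero.

\subsection{Zeros of Floquet Solutions}

Both theorems come from a statement about periodic three-term recurrences. Given \(N\geq2\), put
\[
\zeta_k:=e^{\pi\ic k/N},\quad 1\leq k\leq N-1,\qquad \Pi(z):=\prod_{k=1}^{N-1}(z-\zeta_k),\qquad y:=z+1/z.
\]
For \(\gamma\in\C^{N-1}\), let \(V(\gamma)\) be the space of functions \(\varphi\) such that \(\Pi\varphi\) is a Laurent polynomial and
\begin{equation}
\label{glue}
\operatorname{res}_{z=\zeta_k}\varphi(z)=\gamma_k\,\varphi(\bar\zeta_k),\quad 1\leq k\leq N-1.
\end{equation}
This space is invariant under multiplication by \(y\) and by \(z^{\pm N}\). Let \(V_{i,j}(\gamma)\) consist of those \(\varphi\in V(\gamma)\) that are \(\mathcal O(z^{-i})\) at infinity and \(\mathcal O(z^{-j})\) at the origin. We call \(\gamma\) \emph{regular} if \(V_{n,n-1}(\gamma)=\{0\}\) for all \(n\in\Z\), and we call \(N\) the period of \(\gamma\). Set
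\[
[\varphi,\chi](z):=\varphi(z)\chi(1/z)-\varphi(1/z)\chi(z).
\]

\begin{proposition}
\label{prop:basic}
The regular vectors form an open set containing \(0\). A vector \(\gamma\) is regular if and only if for each \(n\in\Z\) there is \(\psi_n\in V_{n,n}(\gamma)\) such that
\[
\lim_{z\to0}z^n\psi_n(z)=1\quad\text{and}\quad h_n:=\lim_{z\to\infty}z^n\psi_n(z)\neq0.
\]
In this case the functions \(\psi_n\) are unique and depend holomorphically on \(\gamma\). The functions \(\psi_i,\ldots,\psi_j\) form a basis of \(V_{i,j}(\gamma)\), \(\psi_{n+N}=z^{-N}\psi_n\), and
\begin{equation}
\label{rec}
y\psi_n=\psi_{n+1}+\beta_n\psi_n+\alpha_n\psi_{n-1},
\end{equation}
where \(\alpha_n=h_n/h_{n-1}\) and \(\beta_n\) are \(N\)-periodic and \(\beta_1+\cdots+\beta_N=0\). Moreover,
\begin{equation}
\label{wr}
[\psi_{n+1},\psi_n](z)=h_n(1/z-z).
\end{equation}
\end{proposition}

\begin{theorem}
\label{thm:zeros}
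For each \(\delta\in(0,1)\) there exist \(N\) and a regular \(\gamma\in\C^{N-1}\) such that every \(\psi_n\), \(n\in\Z\), has a zero in \(0<|z|<\delta\).
\end{theorem}

Here is the plan of the proof. The recurrence with constant coefficients \(\alpha_n=a^2\), \(\beta_n=b\) has the segment \(b+a[-2,2]\) as its spectrum. Using a Dirichlet problem for the Toda lattice in imaginary time, we replace these constants by a slowly varying loop of constants without changing the spectrum. The loop is chosen so that \(\log|a|^2+\kappa|b|^2\), for a small \(\kappa>0\), is larger at \emph{every} point of the loop than at the original pair. We then show that such replacements can be nested. After enough of them, the recurrence looks near each index, on some scale, like one whose spectrum reaches far from the origin. After a small perturbation, this forces a zero of \(\psi_n\) at which \(|y|\) is large.

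The spaces \(V(\gamma)\) and the flows on them are the usual description of solitons by singular spectral curves, see Krichever \cite{Kr} and Segal and Wilson \cite{SW}. Complex periodic potentials with the free spectrum go back to Gasymov \cite{Ga}. Raising a plurisubharmonic function along small discs tangent to its level sets is a device from the construction of proper holomorphic discs by Forstneri\v c and Globevnik \cite{FG}.

\section{Proof of Proposition~\ref{prop:basic} and Theorems~\ref{thm:rows},~\ref{thm:diag}}

\subsection{Proof of Proposition~\ref{prop:basic}}

The space \(V_{i,j}(\gamma)\) is defined by \(N-1\) linear equations in \(N+j-i\) unknowns, and \(V_{i+N,j+N}=z^{-N}V_{i,j}\). Hence, regularity means that \(N\) determinants, polynomial in \(\gamma\), do not vanish. The vector \(0\) is regular because \(V(0)\) consists of Laurent polynomials.

Let \(\gamma\) be regular. The space \(V_{n,n}\) is non-trivial. Each of the two limits in the statement is an injective functional on it, since \(V_{n,n-1}=V_{n+1,n}=\{0\}\). This gives the existence, uniqueness, holomorphy in \(\gamma\), and quasi-periodicity of \(\psi_n\). By subtracting multiples of \(\psi_j,\ldots,\psi_i\) we can bring any element of \(V_{i,j}\) into \(V_{i,i-1}=\{0\}\), so these functions form a basis. Since \(y\psi_n\in V_{n-1,n+1}\), we get \eqref{rec}. Expansion at infinity gives \(\alpha_n=h_n/h_{n-1}\). Expansion at the origin gives \(\beta_n=d_n-d_{n+1}\), where \(z^n\psi_n=1+d_nz+\cdots\).

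If \(\varphi,\chi\in V(\gamma)\), the residues of \([\varphi,\chi]\) at \(\zeta_k\) cancel by \eqref{glue}. So \([\varphi,\chi]\) is a Laurent polynomial that changes sign under \(z\mapsto1/z\), and it is determined by its principal part at the origin. This yields \eqref{wr} for any functions \(\psi_n\) as in the statement, whether or not \(\gamma\) is known to be regular. If such functions exist and \(\varphi\in V_{n,n-1}\), then \([\varphi,\psi_n]\) and \([\varphi,\psi_{n-1}]\) are bounded at the origin and therefore vanish. Since \([\psi_n,\psi_{n-1}]\not\equiv0\), it follows that \(\varphi=0\). \qed

\medskip

In the rest of this section \(\delta\in(0,1/2)\) and \(\gamma\) is given by Theorem~\ref{thm:zeros}. By Hurwitz's theorem, we may perturb \(\gamma\) so that all \(\gamma_k\neq0\).

\subsection{Proof of Theorem~\ref{thm:rows}}

The function \(Q_n:=z^n\Pi\psi_n\) is a polynomial of degree at most \(N-1\). By \eqref{glue},
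\[
\zeta^{2n}Q_n(1/\zeta)=v(\zeta)Q_n(\zeta)\quad\text{whenever}\quad\zeta^{2N}=1,
\]
where \(v(\zeta_k):=\Pi(\bar\zeta_k)/(\gamma_k\Pi'(\zeta_k))\), \(v(\bar\zeta_k):=1/v(\zeta_k)\), and \(v(\pm1):=1\). These numbers are non-zero and do not depend on \(n\). Let \(p\), \(\deg p<2N\), interpolate \(\zeta^{N-1}v(\zeta)\) at these \(2N\) points, and set \(f:=p/(1-z^{2N})\). For \(n\geq N\),
\[
P_n(z):=\frac{Q_n(z)p(z)-z^{2n+N-1}Q_n(1/z)}{1-z^{2N}}
\]
is a polynomial of degree at most \(2n-N-1\), and \(Q_nf-P_n=\mathcal O(z^{2n})\). Thus,
\[
[L/N-1]_f=P_n/Q_n\quad\text{for}\quad L\in\{2n-N-1,\,2n-N\},
\]
which covers all \(L\geq N-1\). Let \(z_n\) be a zero of \(\psi_n\) with \(0<|z_n|<\delta\). By \eqref{wr}, \(\psi_n(1/z_n)\neq0\). Hence, \(P_n(z_n)\neq0\) and \(z_n\) is a pole of \(P_n/Q_n\). This proves the first claim, and the second one for \(m=N-1\).

Now let \(m=N-1+k\) with \(k\geq1\). Write \(f(z)=\sum_\zeta\rho_\zeta/(\zeta-z)\), put \(\varpi(z):=z^k-2^{-k}\), and define
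\[
f_m(z):=\sum_{\zeta^{2N}=1}\frac{\rho_\zeta\,\varpi(\zeta)^{-2}}{\zeta-z}+\sum_{\varpi(\xi)=0}\frac1{\xi-z}.
\]
Then \(R_m(f_m)=1\). For any sum \(\sum_\omega\rho_\omega/(\omega-z)\) and \(L\geq m\), a polynomial \(Q\) of degree at most \(m\) appears in \eqref{pade} if and only if
\begin{equation}
\label{orth}
\sum_\omega\rho_\omega Q(\omega)W(\omega)\omega^{-L-m-1}=0\quad\text{for all polynomials } W,\ \deg W<m.
\end{equation}
Let \(Q^{(L)}\) be such a polynomial for \(f_m\) of the least degree, normalized so that its largest coefficient has modulus one. By minimality, its non-zero roots are poles of \([L/m]_{f_m}\).

Taking \(W=\varpi/(z-\xi)\) in \eqref{orth} gives \(Q^{(L)}(\xi)=\mathcal O(2^{-L})\). So every limit point of \(Q^{(L)}\), as \(L\to\infty\) in a residue class modulo \(2N\), has the form \(\varpi\widetilde Q\) with \(\widetilde Q\not\equiv0\) and \(\deg\widetilde Q\leq N-1\). Taking \(W\) divisible by \(\varpi\), we see that \(\widetilde Q\) satisfies \eqref{orth} for \(f\) and the indices \((L+k,N-1)\). Therefore \(\widetilde Q\) vanishes at one of the points \(z_n\). By Hurwitz's theorem, \(Q^{(L)}\) has a zero in \(0<|z|<\delta\) for all large \(L\). \qed

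\subsection{Proof of Theorem~\ref{thm:diag}}

For a function \(\chi(z)=\Theta(1/z)/\Pi(z)\), where \(\Theta\) is a polynomial, conditions \eqref{glue} prescribe the non-zero ratios \(\Theta(\bar\zeta_k)/\Theta(\zeta_k)\). They can be met by a polynomial with no zeros in \(|z|\leq1\). Indeed, take the exponential of an interpolating polynomial, truncate its Taylor series, and correct the small error by Lagrange interpolation. Then \(\chi\in V(\gamma)\) has no zeros in \(1\leq|z|<\infty\).

By \eqref{rec}, \(\chi=A(y)\psi_0+B(y)\psi_1\) with polynomials \(A,B\). They are coprime, since each value of \(y\) is attained at a point \(z\notin\{\zeta_k\}\) with \(|z|\geq1\). By \eqref{wr}, there is \(\widetilde\chi\in V(\gamma)\) with \([\widetilde\chi,\chi]=1/z-z\). For \(0<|z|<1\) put
\[
G(y):=\frac{\widetilde\chi(1/z)}{\chi(1/z)},\qquad Q_n(y):=\frac{[\psi_n,\chi](z)}{1/z-z},\qquad P_n(y):=\frac{[\psi_n,\widetilde\chi](z)}{1/z-z}.
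\]
The function \(G\) is holomorphic in \(\C\setminus[-2,2]\) with at most a pole at infinity. Let \(G_0\) be its polynomial part. The functions \(P_n,Q_n\) are polynomials in \(y\). They are coprime because \(P_{n+1}Q_n-P_nQ_{n+1}=\pm h_n\). For large \(n\) we have \(\deg Q_n=n-N\) and
\[
(Q_nG-P_n)(y)=\psi_n(1/z)/\chi(1/z)=\mathcal O\big(y^{-(n-N)-1}\big)\quad\text{as}\quad y\to\infty.
\]
Hence, \(P_n/Q_n-G_0\) is the diagonal approximant of order \(n-N\) to \(G-G_0\) at infinity.

As \(j\to\infty\), the functions \(z^{jN}[\psi_{n+jN},\chi](z)\) tend to \(\psi_n(z)\chi(1/z)\) locally uniformly in \(0<|z|<1\). So for all large \(n\) the polynomial \(Q_n\) vanishes at some \(y=z+1/z\) with \(|z|<\delta\), and then \(|2/y|<3\delta\). The function \(f(w):=(G-G_0)(2/w)\) is holomorphic in \(|w|<1\) and rational in \(z=(1-\sqrt{1-w^2})/w\). It has the required properties with \(3\delta\) in place of \(\delta\). \qed

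\section{Proof of Theorem~\ref{thm:zeros}: Isospectral Deformations}

By a \emph{state} we mean a pair \(c=(a,b)\) of complex numbers with \(a\neq0\). Put \(I_c:=b+a[-2,2]\). For a regular \(\gamma\), the functions
\[
\Psi_n(x):=a^n\psi_n(z),\qquad x=b+a(z+1/z),\quad 0<|z|<1,
\]
are holomorphic in \(\C\setminus I_c\) and satisfy
\begin{equation}
\label{rec2}
x\Psi_n=\Psi_{n+1}+B_n\Psi_n+A_n\Psi_{n-1},\qquad A_n:=a^2\alpha_n,\quad B_n:=b+a\beta_n.
\end{equation}
We denote by \(J(c,\gamma)\) the two-sided tridiagonal matrix of this recurrence, and we write \(J(\gamma)\) when \(c=(1,0)\). By \eqref{wr}, \(a^n\psi_n(1/z)\) is a second, independent solution. Over a period, the two solutions are multiplied by \((a/z)^N\) and \((az)^N\), respectively.

Suppose that \(|x|\geq2(1+\max|A_n|+\max|B_n|)\). Then \(x\notin I_c\), and the ratios \(r_n:=\Psi_{n-1}(x)/\Psi_n(x)\) satisfy
\begin{equation}
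\label{cf}
r_{n+1}=1/(x-B_n-A_nr_n),\qquad|r_n|\leq2/|x|.
\end{equation}
Indeed, each map \(r\mapsto1/(x-B_n-A_nr)\) sends the disk \(|r|\leq2/|x|\) into itself with Lipschitz constant at most \(1/4\). So \eqref{cf} has a unique two-sided solution, which is periodic. It defines a solution of \eqref{rec2} whose multiplier has modulus at least \((|x|/2)^N>|a|^N\), and this solution must be proportional to \(\Psi_n(x)\).

\subsection{Christoffel Transformations}

The next lemma is Christoffel's classical formula in the present setting.

\begin{lemma}
\label{lem:chr}
Let \(\gamma\) be regular and let \(x_j=b+a(\mu_j+1/\mu_j)\), \(0<|\mu_j|<1\), \(1\leq j\leq D\), be distinct points at which no \(\Psi_n\) vanishes. Set
\begin{equation}
\label{mult}
\widetilde\gamma_k:=\gamma_k\prod_{j=1}^D\frac{1-\mu_j\zeta_k}{1-\mu_j\bar\zeta_k}.
\end{equation}
Then \(\widetilde\gamma\) is regular if and only if
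\[
\Delta_n:=\det\big(\Psi_{n+i}(x_j)/\Psi_n(x_j)\big)_{0\leq i<D,\ 1\leq j\leq D}\neq0\quad\text{for all } n.
\]
In this case, define the numbers \(e_{n,i}\) by requiring that \(\Psi_{n+D}+\sum_{i=0}^{D-1}e_{n,i}\Psi_{n+i}\) vanish at every \(x_j\). Then \(e_{n,0}\neq0\), and the coefficients of \(J(c,\widetilde\gamma)\) are
\begin{equation}
\label{newcoef}
\widetilde A_n=A_ne_{n,0}/e_{n-1,0},\qquad\widetilde B_n=B_{n+D}+e_{n,D-1}-e_{n+1,D-1}.
\end{equation}
\end{lemma}

\begin{proof}
Multiplication by \(\prod_j(1-\mu_j/z)^{-1}\) maps the elements of \(V_{i,l+D}(\gamma)\) that vanish at all \(\mu_j\) bijectively onto \(V_{i,l}(\widetilde\gamma)\). The case \((i,l)=(n,n-1)\) gives the first claim. The case \((i,l)=(n,n)\) shows that the combination in the statement equals \(\widetilde\Psi_n\) up to a factor independent of \(n\). We have \(e_{n,0}\neq0\) since \(\Delta_{n+1}\neq0\). Substituting the combination into the recurrence for \(\widetilde\Psi_n\) and comparing the coefficients of \(\Psi_{n-1}\) and \(\Psi_{n+D}\), we get \eqref{newcoef}.
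\end{proof}

\subsection{Toda Flows}

Let \(q\) be a polynomial with \(q(0)=0\). Define the polynomial \(T\) by \(T(y)=q(z)+q(1/z)\), and put
\begin{equation}
\label{flow}
\gamma_k(s):=\gamma_k\exp\big\{s\big(q(\zeta_k)-q(\bar\zeta_k)\big)\big\}.
\end{equation}
Write \(M_<\) for the strictly lower triangular part of a matrix \(M\), and consider the equation
\begin{equation}
\label{lax}
\dot J=J\,T(J)_<-T(J)_<\,J.
\end{equation}
Since \(J\) commutes with \(T(J)\), the right-hand side is supported on the diagonal and the first subdiagonal. Thus, \eqref{lax} expresses \(\dot\alpha_n,\dot\beta_n\) as polynomials in finitely many neighboring coefficients.

\begin{lemma}
\label{lem:toda}
Let \(\gamma\) be regular.
\begin{itemize}
\item[(i)] As long as \(\gamma(s)\) is regular, \(J(\gamma(s))\) solves \eqref{lax}, and the functions \(\varphi_n:=e^{-sq}\psi_n(\cdot;\gamma(s))\) satisfy
\begin{equation}
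\label{lin}
\dot\varphi=-T(J)_<\,\varphi.
\end{equation}
\item[(ii)] If the \(N\)-periodic solution \(J(s)\) of \eqref{lax} with \(J(0)=J(\gamma)\) exists on \([0,s_0]\) and all \(\alpha_n(s)\neq0\) there, then \(\gamma(s)\) is regular and \(J(s)=J(\gamma(s))\) on \([0,s_0]\).
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function \(\varphi_n\) satisfies \eqref{glue} with the fixed vector \(\gamma\), and so does \(\dot\varphi_n\). Hence, \(\dot\psi_n-q\psi_n\in V(\gamma(s))\). The function \(\dot\psi_n-q\psi_n+(T(J)_<\psi)_n\) is \(\mathcal O(z^{-n+1})\) at the origin. It is \(\mathcal O(z^{-n})\) at infinity, because \(q\psi_n=(T(J)\psi)_n+\mathcal O(z^{-n-1})\) there. By regularity it vanishes, which is \eqref{lin}. Differentiating \(J\varphi=y\varphi\) gives \eqref{lax}.

(ii) Suppose that \(s_*\leq s_0\) is the first time at which regularity fails. By \eqref{rec}, equation \eqref{lin} is a \(2\times2\) linear system for \((\varphi_n,\varphi_{n-1})\). Its coefficients are polynomials in \(y\) that stay bounded as \(s\uparrow s_*\). So \(\psi_n\) converges pointwise, and hence in the finite-dimensional space in which it lies, to an element of \(V_{n,n}(\gamma(s_*))\) with the same normalization at the origin. The Wronskian of the solutions \(\varphi(z)\) and \(\varphi(1/z)\) of this system has a non-zero limit. By \eqref{wr}, so does \(h_n\). Proposition~\ref{prop:basic} now shows that \(\gamma(s_*)\) is regular, a contradiction.
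\end{proof}

For \(q(z)=\ic z\) and \(\alpha_n=e^{u_n}\), equation \eqref{lax} becomes the Toda lattice in imaginary time:
\begin{equation}
\label{toda}
\dot u_n=\ic(\beta_n-\beta_{n-1}),\qquad\dot\beta_n=\ic\big(e^{u_{n+1}}-e^{u_n}\big).
\end{equation}
Applying Lemma~\ref{lem:toda}(i) with \(q(z)=\ic az\), we see that for any state \(c\) the pair \((\log A_n,B_n)\) taken from \(J(c,\gamma(t))\) solves \eqref{toda} when
\begin{equation}
\label{decay}
\gamma_k(t)=\gamma_ke^{-2at\sin(\pi k/N)},
\end{equation}
as long as \(\gamma(t)\) is regular.

For small \(\gamma\), write \(\psi_n=z^{-n}\big(1+\sum_kd_{n,k}z/(z-\zeta_k)\big)\). Then \eqref{glue} gives \(d_{n,k}=\gamma_k\zeta_k^{2n-1}+\mathcal O(|\gamma|^2)\). Since \(h_n=1+\sum_kd_{n,k}\), we get
\[
\log\alpha_n=\sum_{k=1}^{N-1}\gamma_k\zeta_k^{-1}\big(1-\zeta_k^{-2}\big)e^{2\pi\ic kn/N}+\mathcal O(|\gamma|^2).
\]
Hence, the map \(\mathsf u_N:\gamma\mapsto(\log\alpha_n)\) is biholomorphic from a neighborhood of \(0\) in \(\C^{N-1}\) onto a neighborhood of \(0\) in the space of \(N\)-periodic sequences of mean zero.

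\subsection{The Dirichlet Problem}

For an \(N\)-periodic sequence \(u_n=\sum_j\widehat u(j)e^{2\pi\ic jn/N}\), set
\[
\|u\|:=\sum_j|\widehat u(j)|\quad\text{and}\quad\|u\|_2^2:=\frac1N\sum_{n=1}^N|u_n|^2.
\]
The first norm is submultiplicative and dominates \(\max|u_n|\). Parseval's identity and the Cauchy--Schwarz inequality give
\begin{equation}
\label{norms}
\|u\|\leq\sqrt N\max|u_n|\quad\text{and}\quad\|u\|\leq\max|u_n|+N\max|u_{n+1}-u_n|.
\end{equation}
The point of the next lemma is that its constants do not depend on the period.

\begin{lemma}
\label{lem:dir}
Consider \(N\)-periodic solutions of \eqref{toda} on \(t\geq0\).
\begin{itemize}
\item[(i)] Two solutions with \(|u_n(t)|\leq1/2\) and the same \(u(0)\) have the same \(u\), and their components \(\beta\) differ by a constant.
\item[(ii)] Let \(u^0\) have mean zero and \(\|u^0\|\leq1/8\). There is a solution with \(u(0)=u^0\), with \(\beta\) of mean zero, and with \(\|u(t)\|,\|\beta(t)\|\leq1/4\). For each \(t\), the maps \(u^0\mapsto u(t)\) and \(u^0\mapsto\beta(t)\) commute with shifts and are \(2\)-Lipschitz in \(\|\cdot\|\). The sequence \(\mathcal B(u^0):=\beta(0)\) satisfies \(\mathcal B(0)=0\) and
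\begin{equation}
\label{lower}
\|\mathcal B(u^0)\|_2\geq\|u^0\|_2-4\|u^0\|^2.
\end{equation}
\item[(iii)] There is a regular \(\gamma\), depending continuously on \(u^0\), such that \(J(\gamma)\) has the coefficients \(\alpha=e^{u^0}\) and \(\beta=\mathcal B(u^0)\).
\end{itemize}
\end{lemma}

\begin{proof}
The means of \(u\) and \(\beta\) are conserved, and \(\ddot u=\mathcal Le^u\), where \((\mathcal Lv)_n:=2v_n-v_{n+1}-v_{n-1}\). The symbol of \(\mathcal L\) is \(\omega_j^2\), where \(\omega_j:=2|\sin(\pi j/N)|\).

(i) The difference \(d\) of the two components \(u\) has mean zero and satisfies \(\ddot d=\mathcal L(md)\), where \(\re m_n\geq e^{-1/2}\cos(1/2)>1/2\). For \(\mathcal E:=\langle\mathcal L^{-1}d,d\rangle\) we get
\begin{equation}
\label{convex}
\ddot{\mathcal E}\geq2\re\langle md,d\rangle\geq\|d\|_2^2\geq\omega_1^2\mathcal E.
\end{equation}
As \(\mathcal E\) is bounded, this implies that \(\mathcal E(t)\leq\mathcal E(0)e^{-\omega_1t}\). Thus \(d\equiv0\), and the claim about \(\beta\) follows from \eqref{toda}.

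(ii) Put \(\mathcal N(u):=e^u-1-u\) and \(\tn u:=\sum_j\sup_{t\geq0}|\widehat u(j,t)|\), which is a submultiplicative norm on bounded continuous functions of \(t\). Consider the equation
\[
\widehat u(j,t)=e^{-\omega_jt}\,\widehat{u^0}(j)-\frac{\omega_j}2\int_0^\infty\big(e^{-\omega_j|t-s|}-e^{-\omega_j(t+s)}\big)\widehat{\mathcal N(u)}(j,s)\,\dd s.
\]
The integral operator has norm at most \(1\). On the ball \(\tn u\leq1/4\), the map \(\mathcal N\) is \(1/3\)-Lipschitz and \(\tn{\mathcal N(u)}\leq\tn u^2\). So there is a unique solution in this ball, and it is \(3/2\)-Lipschitz in \(u^0\). It has mean zero and satisfies \(\ddot u=\mathcal Le^u\).

Define \(\beta\), of mean zero, by the first equation in \eqref{toda}. Then the second equation holds as well. For \(j\neq0\), differentiation of the integral equation gives
\[
|\widehat\beta(j,t)|=|\partial_t\widehat u(j,t)|/\omega_j\leq|\widehat{u^0}(j)|+\sup_s|\widehat{\mathcal N(u)}(j,s)|,
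\]
and the same estimate applies to differences of solutions. This gives the bounds for \(\beta\). Finally,
\[
|\widehat\beta(j,0)|=\Big|\widehat{u^0}(j)+\omega_j\int_0^\infty e^{-\omega_js}\widehat{\mathcal N(u)}(j,s)\,\dd s\Big|,
\]
which yields \eqref{lower}.

(iii) Comparing \(u\) with the zero solution as in (i), we see that \(u(t)\to0\) as \(t\to\infty\), uniformly in \(u^0\). Fix \(t_0\) so large that \(u(t_0)=\mathsf u_N(\gamma')\) with \(\gamma'\) in a polydisk centered at \(0\) on which \(\mathsf u_N\) is biholomorphic and bounded by \(1/2\). The flow \eqref{decay} with \(a=1\) preserves this polydisk. By (i), our solution at time \(t_0\) gives the coefficients of \(J(\gamma')\), since both components \(\beta\) have mean zero. It remains to apply Lemma~\ref{lem:toda}(ii) with \(q(z)=-\ic z\) and \(s_0=t_0\).
\end{proof}

\section{Proof of Theorem~\ref{thm:zeros}: Induction on Scales}

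Fix \(R:=1+1/\delta>2\) and put \(U:=\{x\in\C:|x|>R\}\). Given a state \(c\) and a regular \(\gamma\), we say that \((c,\gamma)\) is \emph{\(R\)-singular at \(n\)} if \(I_c\) meets \(U\) or \(\Psi_n\) has a zero in \(U\setminus I_c\). We say that \((c,\gamma)\) is \emph{\(R\)-singular} if this holds for all \(n\). For a fixed period, both conditions are open in \((c,\gamma,R)\) by Hurwitz's theorem.

It is enough to find an \(R\)-singular pair with \(c=(1,0)\). Indeed, in that case \(I_c=[-2,2]\) does not meet \(U\), and the inequalities \(|z|<1\), \(|z+1/z|>R\) imply that \(|z|<\delta\).

\subsection{Loops of States}

Put \(\kappa:=1/(32R^2)\) and define
\[
\Lambda(c):=\log|a|^2+\kappa|b|^2,\qquad F:=\big\{c:|a|\geq R\ \text{or}\ |b|\geq2R\big\}.
\]
If \(c\in F\), then \(I_c\) meets \(U\). For complex numbers \(u,\beta\) we write \(c[u,\beta]:=(ae^{u/2},b+a\beta)\).

\begin{lemma}
\label{lem:loop}
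For each \(N\geq3\) there is an \(N\)-periodic sequence \(u^c\) of mean zero, depending continuously on the state \(c\), such that with \(\beta^c:=\mathcal B(u^c)\),
\[
\|u^c\|\leq\tfrac1{50},\qquad\|\beta^c\|\leq\tfrac1{25},\qquad|u^c_{n+1}-u^c_n|+|\beta^c_{n+1}-\beta^c_n|\leq\tfrac1N,
\]
and
\begin{equation}
\label{gain}
\Lambda\big(c[u^c_n,\beta^c_n]\big)\geq\Lambda(c)+\kappa|a|^2/40000\quad\text{for all } n\in\Z \text{ and } c\notin F.
\end{equation}
\end{lemma}

\begin{proof}
Let \(\rho:=1/100\) and \(v_n:=\rho\cos(2\pi n/N)\). Let \(a',b'\) be the radial projections of \(a,b\) onto the closed disks of radii \(R,2R\) centered at the origin. On real sequences \(\xi\) of mean zero with \(\|\xi\|\leq\rho\), consider the equation
\[
\xi=-\kappa\big(|b'+a'\beta|^2-\|b'+a'\beta\|_2^2\big),\qquad\beta=\mathcal B(\xi+\ic v).
\]
Since \(\|\beta\|\leq4\rho\), the right-hand side has norm at most \((16\rho+16\rho^2)/32\leq\rho\). It is \(1/3\)-Lipschitz as a function of \(\xi+\ic v\). So there is a unique solution, and it is continuous in \(c\). Put \(u^c:=\xi+\ic v\). The equation commutes with shifts, and a unit shift changes \(v\) by at most \(2\pi\rho/N\) in norm. Hence, it changes \(u^c\) by at most \(3\pi\rho/N\) and \(\beta^c\) by at most \(6\pi\rho/N\).

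If \(c\notin F\), then \((a',b')=(a,b)\), and for every \(n\),
\[
\Lambda\big(c[u_n^c,\beta_n^c]\big)=\log|a|^2+\kappa\|b+a\beta^c\|_2^2=\Lambda(c)+\kappa|a|^2\|\beta^c\|_2^2.
\]
By \eqref{lower}, \(\|\beta^c\|_2\geq\rho/\sqrt2-16\rho^2\geq\rho/2\).
\end{proof}

\subsection{Modulation}

We now show that the constant recurrences along these loops can be replaced by any continuous family of periodic ones, up to a small error, with no change in the spectrum of the whole. For a compact set of states \(K\), put
\[
K^+:=\big\{c[u,\beta]:c\in K,\ |u|,|\beta|\leq1/10\big\}.
\]

\begin{proposition}
\label{prop:mod}
Let \(\gamma:K^+\to\C^{\ell-1}\) be a continuous map with regular values, and let \(\varepsilon>0\). For all large multiples \(N\) of \(\ell\) there are continuous maps \(\gamma^N:K\to\C^{N-1}\) with regular values that have the following properties.
\begin{itemize}
\item[(i)] The numbers \(\alpha_n\), \(1/\alpha_n\), and \(\beta_n\) of \(J(\gamma^N(c))\) are bounded uniformly in \(n,c,N\).
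\item[(ii)] Given sequences \(N\to\infty\), \(c_N\in K\), and \(n_N\in\ell\Z\), there is a subsequence along which \(c_N[u^{c_N}_{n_N},\beta^{c_N}_{n_N}]\) has a limit \(\widetilde c\), and the coefficients of \(J(c_N,\gamma^N(c_N))\) with index \(n_N+k\) converge to those of \(J(c',\gamma')\) with index \(k\), uniformly for \(|k|\leq N^{1/4}\). Here \(\gamma'\in\C^{\ell-1}\) is regular and
\[
|c'-\widetilde c\,|+|\gamma'-\gamma(\widetilde c\,)|<\varepsilon.
\]
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that all vectors within \(\varepsilon\) of \(\gamma(K^+)\) are regular. By the Weierstrass theorem, we may also assume that \(\gamma\) is a polynomial in the real coordinates of the state. The idea is to shrink \(\gamma\), add it to the Dirichlet data, and then restore its size by Lemma~\ref{lem:chr}. Below, \(C\) denotes constants independent of \(D\) and \(N\).

\emph{Step 1: the construction.} Choose distinct points \(y_1,\ldots,y_D\) on the segment \([-11\ic,-10\ic]\). For \(|u|,|\beta|\leq1/10\), define \(\mu_j(u,\beta)\) in the unit disk by \(y_j=\beta+e^{u/2}(\mu_j+1/\mu_j)\). These points lie in a fixed compact subset of the open upper half-disk. Let \(M_k(u,\beta)\), \(1\leq k\leq\ell-1\), be the products in \eqref{mult} for these points and the period \(\ell\). Since \(|1-\mu\zeta|^2-|1-\mu\bar\zeta|^2=4\im\mu\im\zeta\), there is \(\theta>1\), independent of \(D\), such that
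\begin{equation}
\label{M}
|M_k|\geq\theta^D\quad\text{and}\quad|\nabla\log M_k|\leq CD.
\end{equation}
For large \(D\) we can therefore define the \(\ell\)-periodic sequence of mean zero
\[
S(c,u,\beta):=\mathsf u_\ell\big(\gamma(c[u,\beta])/M(u,\beta)\big),
\]
where the division is componentwise. Its entries and their Lipschitz constants in \((u,\beta)\) are at most \(C\eta\), where \(\eta:=D\theta^{-D}\). Put
\[
u_n^*:=u_n^c+S_n(c,u_n^c,\beta_n^c)-s_N,
\]
where the constant \(s_N\) makes the mean zero. Summing over blocks of length \(\ell\) shows that \(s_N=\mathcal O(1/N)\).

The indicator of a residue class modulo \(\ell\) has norm one. So the second inequality in \eqref{norms}, applied to each of the sequences \(n\mapsto S_r(c,u^c_n,\beta^c_n)\), \(1\leq r\leq\ell\), gives \(\|u^*-u^c\|\leq C\eta\). For large \(D\) we thus have \(\|u^*\|\leq1/8\). Let \((u^*(t),\beta^*(t))\) and \(\gamma^*\in\C^{N-1}\) be given by Lemma~\ref{lem:dir} for the data \(u^*\). Then
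\begin{equation}
\label{close}
\|\beta^*(0)-\beta^c\|\leq C\eta.
\end{equation}
Define \(\gamma^N(c)\) from \(\gamma^*\) by \eqref{mult}, with the period \(N\) and the points \(\mu_j(0,0)\). It depends continuously on \(c\).

\emph{Step 2: local limits of \(J(\gamma^*)\).} Take sequences as in (ii). We may assume that \(c_N\to c\) and \((u^{c_N}_{n_N},\beta^{c_N}_{n_N})\to(u,\beta)\), so that \(\widetilde c=c[u,\beta]\). The shift by \(\ell\) changes the entries of \(u^*\) by \(\mathcal O(1/N)\). By the first inequality in \eqref{norms} and Lemma~\ref{lem:dir}(ii), it changes the entries of \(u^*(t)\) and \(\beta^*(t)\) by \(\mathcal O(N^{-1/2})\), uniformly in \(t\).

By the Arzel\`a--Ascoli theorem, the solutions shifted by \(n_N\) converge along a subsequence to an \(\ell\)-periodic solution of \eqref{toda}. This solution is bounded by \(1/4\), and its Dirichlet data are \(u+\mathsf u_\ell(\gamma^\flat)\), where
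\[
\gamma^\flat:=\gamma(\widetilde c\,)/M(u,\beta).
\]
Another solution with the same data comes from \eqref{decay}, with the period \(\ell\), the initial vector \(\gamma^\flat\), and \(a=e^{u/2}\). Since \(\re e^{u/2}>0\), its first component is bounded by \(1/2\) when \(D\) is large. By Lemma~\ref{lem:dir}(i), our limit at \(t=0\) gives the coefficients of
\[
J^\flat:=J\big((e^{u/2},\beta'),\gamma^\flat\big)
\]
for some number \(\beta'\). As \(\beta'\) is the mean of the diagonal of \(J^\flat\), \eqref{close} gives \(|\beta'-\beta|\leq C\eta\). By the estimate for the shift by \(\ell\), the coefficients of \(J(\gamma^*)\) with index \(n_N+k\) converge to those of \(J^\flat\) uniformly for \(|k|\leq2N^{1/4}\).

\emph{Step 3: local limits of \(J(\gamma^N)\).} The transformation of Lemma~\ref{lem:chr} at the points \(y_j\), applied to \(J^\flat\), turns \(\gamma^\flat\) into
\[
\gamma':=\gamma(\widetilde c\,)\,M(u,\beta')/M(u,\beta).
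\]
By \eqref{M}, \(|\gamma'-\gamma(\widetilde c\,)|\leq CD\eta\), and \(D\eta\to0\) as \(D\to\infty\). Put \(c':=c[u,\beta']\). We fix \(D\) so large that all the preceding requirements hold, together with the inequality in (ii). This choice does not depend on the sequences. Then \(\gamma'\) is regular, so the determinants \(\Delta_k\) of \(J^\flat\) do not vanish.

The coefficients of \(J(\gamma^*)\) and \(J^\flat\) satisfy \(|A_n|\leq2\) and \(|B_n|\leq1\), so \eqref{cf} applies at each \(y_j\). Since the maps in \eqref{cf} are uniform contractions, the ratios \(r_{n_N+k}\) for \(J(\gamma^*)\) converge to the ratios \(r_k\) for \(J^\flat\), uniformly for \(|k|\leq\frac32N^{1/4}\). Hence, the determinants \(\Delta_{n_N+k}\) and the right-hand sides of \eqref{newcoef} converge to those for \(J^\flat\), uniformly for \(|k|\leq N^{1/4}\).

The sequences \(c_N\) and \(n_N\) were arbitrary. It follows that for large \(N\) no \(\Delta_n\) vanishes, so that \(\gamma^N(c)\) is regular for all \(c\in K\), and that (i) holds. Claim (ii) follows after the affine change \(x=b+ay\).
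\end{proof}

\subsection{A Rigidity Lemma}

The next lemma lets us pass from a local limit back to the recurrence itself.

\begin{lemma}
\label{lem:rigid}
Let \(\gamma\) be regular of period \(\ell\), and let \(J_\nu=J(c_\nu,\gamma_\nu)\) have arbitrary periods and uniformly bounded coefficients. Suppose that \(w_\nu\to\infty\), and that the coefficients of \(J_\nu\) with index \(n_\nu-k\) converge to those of \(J(c,\gamma)\) with index \(n-k\), uniformly for \(0\leq k\leq w_\nu\). Suppose also that \(I_{c_\nu}\cap U=\varnothing\), that the ratio \(r^\nu:=\Psi_{n_\nu-1}/\Psi_{n_\nu}\) for \(J_\nu\) is holomorphic in \(U\), and that
\[
\log^+\sup_U|r^\nu|=o(w_\nu).
\]
Then \((c,\gamma)\) is not \(R\)-singular at \(n\). The same holds with any other radius in place of \(R\).
\end{lemma}

\begin{proof}
To shorten the notation, we write the proof for \(n_\nu=n=0\). We may assume that \(w=w_\nu\) is a multiple of \(\ell\), and we let \(k\) run over multiples of \(\ell\). By \eqref{rec2}, the vectors \(Y_k:=(\Psi_{-k},\Psi_{-k-1})/\Psi_0\) for \(J_\nu\) are holomorphic in \(U\). For \(0\leq k<w\) they satisfy \(Y_{k+\ell}=\mathcal T_{\nu,k}Y_k\), where \(\mathcal T_{\nu,k}\to\mathcal T\) uniformly in \(k\) and locally uniformly in \(x\). Here \(\mathcal T\) is the corresponding matrix for \(J(c,\gamma)\).

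Write \(x=b+a(z+1/z)\), \(|z|<1\), with \((a,b)=c\). Off \(I_c\), the matrix \(\mathcal T\) has the eigenvalues \((z/a)^\ell\) and \((az)^{-\ell}\). The corresponding eigenvectors
\[
e=\big(\psi_0(z),\psi_{-1}(z)/a\big),\qquad e^*=\big(\psi_0(1/z),\psi_{-1}(1/z)/a\big)
\]
are holomorphic and independent. The set \(U\setminus I_c\) is connected. Let \(\Omega\) be a relatively compact subdomain of it that contains a disk \(\Omega_1\) far from the origin.

For large \(\nu\), the matrices \(\mathcal T_{\nu,k}^{-1}\) contract a narrow cone around \(e\), uniformly on \(\Omega\). Pull the vector \(e\) back from \(k=w\) to \(k=0\), and normalize the result so that its \(e\)-coordinate at \(k=0\) is one. We get a holomorphic solution of \(E_{k+\ell}=\mathcal T_{\nu,k}E_k\) such that, uniformly on \(\Omega\) and in \(k\leq w\),
\[
E_0\to e\quad\text{and}\quad|E_k|\asymp\big(|z/a|+o(1)\big)^k.
\]
The function \(W:=\det(Y_0,E_0)\) is bounded by \(e^{o(w)}\) on \(\Omega\). It also equals \(\det(Y_w,E_w)/\prod_k\det\mathcal T_{\nu,k}\), and the determinants in the product do not depend on \(x\) and are bounded away from zero. By \eqref{cf}, \(|W|\leq e^{-w}\) on \(\Omega_1\) if this disk is far enough from the origin. By the two-constants theorem, on each compact subset of \(\Omega\) we have
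\begin{equation}
\label{small}
|W|\leq e^{-\lambda w}\quad\text{for some }\lambda>0\text{ and all large }\nu.
\end{equation}

Suppose that the first component of \(e\) vanishes at a point \(x_0\in\Omega\). By Hurwitz's theorem, the first component of \(E_0\) vanishes at points tending to \(x_0\). Since \(Y_0=(1,r^\nu)\), at these points \(W\) equals the second component of \(E_0\), which has a non-zero limit. This contradicts \eqref{small}. As \(\Omega\) is arbitrary, the function \(\Psi_0\) of \(J(c,\gamma)\) has no zeros in \(U\setminus I_c\).

It remains to show that \(I_c\cap U=\varnothing\). Choose \(k=k_\nu\to\infty\) such that \(k=o(w)\) and \(\log^+\sup_U|r^\nu|=o(k)\). Write \(Y_0=pE_0+p^*e^*\). On compact subsets of \(\Omega\) we have \(p^*=\mathcal O(e^{-\lambda w})\) by \eqref{small}, and \(\log|p|=o(k)\) because \(|Y_0|\geq1\). Hence,
\[
k^{-1}\log|Y_k|\to\log|z/a|\quad\text{in}\quad U\setminus I_c.
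\]
The functions on the left are subharmonic and locally uniformly bounded above in all of \(U\). By Fatou's lemma, \(\log|z|\) satisfies the sub-mean value inequality on each closed disk in \(U\) centered off \(I_c\). It extends continuously by zero to \(I_c\), so the inequality also holds for disks centered on \(I_c\cap U\). Since \(\log|z|<0\) off \(I_c\), there can be no such disk.
\end{proof}

\subsection{Removal of the Exceptional Indices}

Lemma~\ref{lem:rigid} needs an upper bound for a ratio that has no poles. We obtain the bound from Schottky's theorem by perturbing the recurrence. In the setting of Proposition~\ref{prop:mod} and for \(t\in[0,1/N]^5\), let \(\gamma^{N,t}(c)\) be obtained from \(\gamma^N(c)\) by the flow \eqref{flow} with
\[
q(z)=t_1z+\cdots+t_5z^5,\qquad s=1.
\]
By Proposition~\ref{prop:mod}(i), the solution of \eqref{lax} exists on \([0,1]\) for large \(N\) and moves the coefficients by \(\mathcal O(1/N)\). By Lemma~\ref{lem:toda}(ii), \(\gamma^{N,t}(c)\) is regular.

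\begin{lemma}
\label{lem:three}
Let \(Z\) be a closed set of states such that \((c,\gamma(c))\) is \(R\)-singular for \(c\in K^+\cap Z\), and let \(\varepsilon\) in Proposition~\ref{prop:mod} be sufficiently small. Then the following holds for all large \(N\). If \(c\in K\) and \(c[u_k^c,\beta_k^c]\in Z\) for all \(k\), then for each \(n\) the set
\[
\big\{t\in[0,1/N]^5:(c,\gamma^{N,t}(c))\text{ is not \(R\)-singular at }n\big\}
\]
is covered by two balls of radius \(N^{-3}\).
\end{lemma}

\begin{proof}
By compactness, we can take \(\varepsilon\) so small that all pairs within \(\varepsilon\) of the graph of \(\gamma\) over \(K^+\cap Z\) are \(R\)-singular. Suppose that the claim fails for a sequence \(N\to\infty\), with states \(c_N\) and indices \(n_N\). Then the set in question contains points \(t^1,t^2,t^3\) at mutual distances at least \(N^{-3}\). In particular, \(I_{c_N}\cap U=\varnothing\).

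Pass to a subsequence on which \(n_N\equiv n_0\pmod\ell\) and the conclusion of Proposition~\ref{prop:mod}(ii) holds for \(n_N-n_0\). Then \(\widetilde c\in Z\), so the limit \((c',\gamma')\) is \(R\)-singular. The matrices \(J(c_N,\gamma^{N,t^1}(c_N))\) have the same local limit. Write \(n=n_N\), let \(\psi_k\) and \(\alpha_k\) correspond to \(\gamma^{N,t^1}(c_N)\), and put \(h:=\psi_{n-1}/\psi_n\). As a function of \(x\), \(h\) is holomorphic in \(U\) and vanishes at infinity.

Apply Lemma~\ref{lem:toda} to \(\gamma^{N,t^1}(c_N)\) with \(q(z)=\sum_{j=1}^5\tau_jz^j\), where \(\tau\) lies in a small ball of \(\C^5\) that does not depend on \(N\). Solving \eqref{lin} as a \(2\times2\) system up to time one, we get
\[
e^{-q}\psi_n^\tau=G_\tau(y)\psi_n+H_\tau(y)\psi_{n-1}.
\]
The functions \(G_\tau,H_\tau\) are holomorphic in \((\tau,y)\) and locally bounded uniformly in \(N\). Moreover, \(G_0=1\) and \(H_0=0\). By \eqref{lin} and \eqref{rec}, the function \(p_j:=-\partial H_\tau/\partial\tau_j|_{\tau=0}\) is a polynomial in \(y\) of degree \(j-1\) with bounded coefficients and leading coefficient \(\alpha_n\). Put \(g_\tau:=-H_\tau/G_\tau\). For \(|\tau|,|\tau'|\leq3/N\), Cauchy's estimates give
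\[
g_\tau-g_{\tau'}=\sum_{j=1}^5(\tau_j-\tau'_j)p_j+\mathcal O\big(|\tau-\tau'|/N\big)
\]
locally uniformly in \(y\).

Let \(g_i:=g_{t^i-t^1}\), so that \(g_1=0\). Along a further subsequence, the three functions \((g_i-g_j)/|t^i-t^j|\), \(i<j\), converge locally uniformly in \(x\) to non-zero polynomials. Choose \(R'>R\) such that \((c',\gamma')\) is \(R'\)-singular and the circle \(|x|=R'\) contains no zeros of these polynomials. Choose a relatively compact subdomain \(\Omega\) of \(U\) whose closure avoids these zeros. We take it to contain this circle and a point \(x_*\) so far from the origin that \eqref{cf} applies at \(x_*\) for all \(N\).

For large \(N\) we have \(N^{-4}\leq|g_i-g_j|\leq1\) on \(\Omega\). The functions \(\psi_n\) for the parameters \(t^2\) and \(t^3\) do not vanish in \(U\), so \(1-g_2h\) and \(1-g_3h\) do not vanish on \(\Omega\). Therefore the holomorphic functions
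\[
\Phi:=\frac{g_2(1-g_3h)}{g_3-g_2}\qquad\text{and}\qquad\Phi+1=\frac{g_3(1-g_2h)}{g_3-g_2}
\]
have no zeros in \(\Omega\). By Schottky's theorem,
\[
\log^+|\Phi(x)|\leq C\big(1+\log^+|\Phi(x_*)|\big),\qquad|x|=R',
\]
with \(C\) independent of \(N\). Since \(h(x_*)\) is bounded by \eqref{cf}, the right-hand side is \(\mathcal O(\log N)\). Hence, \(\log^+|h|=\mathcal O(\log N)\) on the circle \(|x|=R'\), and outside it by the maximum principle. Lemma~\ref{lem:rigid}, with the radius \(R'\) and \(w=\lfloor N^{1/4}\rfloor-\ell\), now says that \((c',\gamma')\) is not \(R'\)-singular at \(n_0\). This is a contradiction.
\end{proof}

\subsection{The Induction}

Put \(\Lambda_*:=2\log R+1/8\) and \(d:=\kappa/80000\), and define the closed sets
\[
Z_j:=F\cup\big\{c:\Lambda(c)\geq\max\{0,\Lambda_*-jd\}\big\},\qquad j\geq0.
\]
If \(c\notin F\), then \(\Lambda(c)<\Lambda_*\), so \(Z_0=F\). If in addition \(\Lambda(c)\geq0\), then \(|a|^2\geq e^{-1/8}>1/2\). Thus, \eqref{gain} gives
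\begin{equation}
\label{step}
c[u_n^c,\beta_n^c]\in Z_j\quad\text{for all } n \text{ and all } c\in Z_{j+1}\setminus F.
\end{equation}
We prove the following statement by induction on \(j\).

\smallskip
\emph{For each compact set of states \(K\) there exist \(N\) and a continuous map \(\gamma:K\to\C^{N-1}\) with regular values such that \((c,\gamma(c))\) is \(R\)-singular for all \(c\in K\cap Z_j\).}
\smallskip

For \(j=0\), take \(N=2\) and \(\gamma\equiv0\). Assume the statement for \(j\), apply it to \(K^+\), and let \(\gamma^{N,t}\) be constructed from the resulting map as above. The set
\[
X:=\big\{(c,t)\in(K\cap Z_{j+1})\times[0,1/N]^5:(c,\gamma^{N,t}(c))\text{ is not \(R\)-singular}\big\}
\]
is compact. We need a continuous map \(t:K\to[0,1/N]^5\) whose graph avoids \(X\).

The fiber of \(X\) over a point of \(F\) is empty. Fix a large \(N\). By \eqref{step} and Lemma~\ref{lem:three} with \(Z=Z_j\), every other fiber is covered by \(2N\) balls of radius \(N^{-3}\). Since \(4N^{-2}<1/N\), its projection onto each coordinate axis omits a point of \([0,1/N]\). By compactness, each point of \(K\) has a neighborhood \(O\) and a vector \(t^O\in[0,1/N]^5\) such that
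\begin{equation}
\label{avoid}
(c,t)\notin X\quad\text{whenever } c\in O \text{ and } t_i=t_i^O\text{ for at least one } i.
\end{equation}

Regard \(K\) as a subset of \(\R^4\). Following Kolmogorov \cite{Ko}, consider for \(\lambda>0\) the five families of cubes
\[
\mathcal G_i:=\Big\{\lambda\big(\mathbf k+\tfrac i5(1,1,1,1)+[0,\tfrac45]^4\big):\mathbf k\in\Z^4\Big\},\qquad1\leq i\leq5.
\]
The cubes of each family are pairwise disjoint. Each of the four coordinates of a point falls into a gap of at most one family, so every point lies in a cube of some family. Take \(\lambda\) so small that each cube meeting \(K\) lies in one of the neighborhoods \(O\). On each such cube of \(\mathcal G_i\), let \(t_i\) be the constant \(t_i^O\). Extend \(t_i\) to a continuous function \(K\to[0,1/N]\) by Tietze's theorem. By \eqref{avoid}, the graph of \(t=(t_1,\ldots,t_5)\) avoids \(X\). Hence, the map \(c\mapsto\gamma^{N,t(c)}(c)\) proves the statement for \(j+1\).

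Finally, \(\Lambda(1,0)=0\), so \((1,0)\in Z_j\) as soon as \(jd\geq\Lambda_*\). Taking \(K=\{(1,0)\}\), we obtain an \(R\)-singular pair with \(c=(1,0)\). This finishes the proof of Theorem~\ref{thm:zeros}. \qed

\end{document}
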